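# Optimal overlap bound in entropic uncertainty relations for unsharp measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

Device noise and incompatibility of observables both contribute to the entropy of measurement outcomes. For two bases measured under white noise, we derive a closed-form lower bound on the entropy sum. It contains both device uncertainties in full, plus a term fixed by the noise and the largest overlap $c$. For every strength of the noise, it is the best possible bound in terms of $c$ whenever $1/c$ is an integer and the dimension $d$ equals $1/c$ or is at least $2/c$. It contains the Maassen–Uffink relation and strengthens the overlap bound of Baek and Son. On explicit examples it exceeds the known overlap and majorization bounds by an amount of order $\log d$. The proof reduces the problem to an extremal problem for convex polygons, and it also gives a sharp relation for two Tsallis entropies of equal order between 1 and 2.

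## Introduction

Heisenberg's uncertainty principle [1] was first made quantitative through standard deviations [2]. For discrete observables, Deutsch [3] proposed the Shannon entropy instead, since it ignores the labels of the outcomes and admits state-independent bounds. The standard uncertainty relation (UR) of this kind is due to Maassen and Uffink [4], and Krishna and Parthasarathy [5] extended it to positive-operator-valued measures (POVMs). For POVMs $A=\{A_i\}$ and $B=\{B_j\}$ it reads

$$H_\rho(A)+H_\rho(B)\ge-\log c,\qquad c=\max_{i,j}\big\|\sqrt{A_i}\sqrt{B_j}\big\|^2 . \tag{1}$$

For orthonormal bases, $c=\max_{i,j}|\langle a_i|b_j\rangle|^2$. Logarithms are natural throughout. See Ref. [6] for a review.

An unsharp measurement produces entropy even when nothing incompatible is measured. Baek and Son [7] isolated this contribution, which they called the *device uncertainty*, and derived entropic URs that display it under white noise. Their bound in terms of $c$ is attained for mutually unbiased bases, but it keeps only one of the two device uncertainties. Their majorization bound keeps both, but it can miss half of the incompatibility term. Here we obtain a bound that has neither loss, and we show that it is attained.

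We first recall the known bounds. The Results section states the new relation, compares it with these bounds, and describes the reduction on which it rests. The proofs are in the Methods section.

### Known lower bounds for noisy observables

Write $\eta(t)=-t\log t$. The device uncertainty and the quantum uncertainty of Ref. [7] are

$$D_\rho(A)=\sum_i\mathrm{Tr}[\rho\,\eta(A_i)],\qquad Q_\rho(A)=H_\rho(A)-D_\rho(A).$$

Suppose that noise turns a projective measurement $\{\Pi_i\}$ into the POVM $\{\alpha\Pi_i+\delta_iI\}$. With $p_i=\mathrm{Tr}[\rho\,\Pi_i]$, the quantum uncertainty of this POVM is

$$Q_\rho=\sum_if(p_i;\alpha,\delta_i),\qquad f(t;\alpha,\delta)=\eta(\alpha t+\delta)-t\,\eta(\alpha+\delta)-(1-t)\,\eta(\delta). \tag{2}$$

White noise on a basis $\{|a_i\rangle\}$ of $\mathbb C^d$ is the case $\delta_i=\alpha_d:=(1-\alpha)/d$ with $0\le\alpha\le1$. We call this measurement $A_\alpha$. Its device uncertainty does not depend on the state:

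$$D_\alpha=\eta(\alpha+\alpha_d)+(d-1)\,\eta(\alpha_d).$$

Let $B_\beta$ be built in the same way from $\{|b_j\rangle\}$, with $\beta\le\alpha$, and let $c$ be the overlap of the two sharp bases. Baek and Son bound $H_\rho(A_\alpha)+H_\rho(B_\beta)$ from below by

$$\mathcal B_1=D_\alpha-\log c,\qquad \mathcal D_{WN}=D_\alpha+D_\beta,\qquad \mathcal B_2=D_\alpha+D_\beta+\sum_lf(W_l;\beta,\beta_d).$$

Here $W$ is the direct-sum majorization vector of Ref. [8]. It is the probability vector for which $1+W_1+\dots+W_l$ is the largest norm of a sum of $l+1$ distinct members of the family $\{|a_i\rangle\langle a_i|\}\cup\{|b_j\rangle\langle b_j|\}$.

Three other bounds are relevant.

- Tomamichel [9] and Coles and Piani [10] give the bound $-\log C$, where $C$ is the smaller of $\max_i\|\sum_jB_jA_iB_j\|$ and $\max_j\|\sum_iA_iB_jA_i\|$.
- Baek, Nha and Son [11] apply direct-sum majorization to the POVM elements themselves. For $\alpha=\beta$ their majorizing vector has entries $\alpha W_l+\alpha_d$ with $W_0=1$, so their bound equals $\mathcal B_2$.
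- Zozor, Bosyk and Portesi [12], following Ref. [13], minimize general entropies subject to the Landau–Pollak inequality. This is optimal for $c>1/2$. Applied to $f$, however, it never adds more than $2\log2$ to $\mathcal D_{WN}$.

For a given pair of sharp bases, the best constant can also be written as a limit of operator norms [14, 15], which is evaluated by a nonconvex numerical search.

## Results

### Lower bound on the quantum uncertainty

The central inequality holds for arbitrary finite POVMs on a finite-dimensional space.

**Theorem 1.** *Let $A$ and $B$ be POVMs with $\|\sqrt{A_i}\sqrt{B_j}\|^2\le c\le1$ for all $i,j$. Let $p_i=\mathrm{Tr}[\rho A_i]$ and $q_j=\mathrm{Tr}[\rho B_j]$ for a state $\rho$. Then for all $\alpha,\delta\ge0$,*

$$\sum_if(p_i;\alpha,\delta)+\sum_jf(q_j;\alpha,\delta)\ \ge\ \frac{f(c;\alpha,\delta)}{c}. \tag{3}$$

Without noise $f=\eta$, and (3) is (1).

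To treat unequal noise, note that $f$ vanishes at $t=0$ and $t=1$ and that $\partial_t^2f=-\alpha^2/(\alpha t+\delta)$. Therefore

$$f(t;\alpha,\delta)=\int_0^1\big[\min(t,v)-tv\big]\,\frac{\alpha^2\,dv}{\alpha v+\delta}\qquad(0\le t\le1). \tag{4}$$

So $f$ is nonnegative, increasing in $\alpha$ and decreasing in $\delta$.

### Optimal entropic UR under white noise

Put $k=1/c$, so that $1\le k\le d$, and define

$$F_\beta(k)=k\,\eta\Big(\frac\beta k+\beta_d\Big)+(d-k)\,\eta(\beta_d)=D_\beta+\frac{f(c;\beta,\beta_d)}{c}.$$

For integer $k$, this is the entropy of the uniform distribution on $k$ outcomes after white noise has acted.

**Theorem 2.** *For any two orthonormal bases of $\mathbb C^d$ with overlap $c$, any $0\le\beta\le\alpha\le1$ and any state,*

$$H_\rho(A_\alpha)+H_\rho(B_\beta)\ \ge\ \mathcal B_3:=D_\alpha+D_\beta+\frac{f(c;\beta,\beta_d)}{c}=D_\alpha+F_\beta(1/c). \tag{5}$$

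*If $k=1/c$ is an integer and some $|a_i\rangle$ is a superposition of only $k$ of the vectors $|b_j\rangle$, then that state gives equality.*

The inequality follows from (2) and (3), because (4) gives $f(t;\alpha,\alpha_d)\ge f(t;\beta,\beta_d)$. In the equality case the $k$ nonzero overlaps are at most $1/k$ and sum to one, so they are all equal. The two entropies are then $D_\alpha$ and $F_\beta(k)$.

Such bases exist for $d=k$ and for every $d\ge2k$: relate them by the direct sum of the Fourier matrices of orders $k$ and $d-k$. In these cases **no larger bound depending only on $c,d,\alpha,\beta$ is valid**. The equality case also covers any two measurements of $n$ qubits in local Pauli bases, with $k=2^r$ if the settings differ on $r$ qubits.

For noninteger $k$ the loss is small. In the Methods section we show that $F_\beta$ is concave in $\log k$, with slope between $0$ and $\beta$. Hence for $d\ge2\lceil k\rceil$, the same construction with $\lceil k\rceil$ gives bases with overlap at most $c$ and a state whose entropy sum is within $\beta\log(1+c)$ of $\mathcal B_3$.

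### Comparison with earlier bounds

We have $F_\beta(1)=D_\beta$ and $F_\beta(d)=\log d$. Concavity therefore gives, for every pair of bases,

$$\mathcal B_3\ \ge\ \mathcal B_1+\Big(1-\frac{\log k}{\log d}\Big)D_\beta .$$

The gain over $\mathcal B_1$ is strict unless the bases are unbiased or both measurements are sharp. By (4), $\mathcal B_3>\mathcal D_{WN}$ whenever $c<1$ and $\beta>0$. For equal noise we also have $\mathcal B_3\ge-\log C$ for every pair of bases (see Methods).

To see the size of the gain, take $2r$ qubits with $r$ even. Let $A$ measure $\sigma_z$ on all of them, and let $B$ measure $\sigma_x$ on the first $r$ and $\sigma_z$ on the rest. Then $k=2^r$ and $d=k^2$. Fix $\alpha=\beta\in(0,1)$. Up to terms bounded in $r$, the bounds are the following multiples of $\log k$.

| Bound | Coefficient of $\log k$ |
|---|---|
| $\mathcal B_3$, which is the exact minimum | $4-3\alpha$ |
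| $\mathcal B_2$ and Ref. [11] | at most $4-\frac72\alpha$ |
| $\mathcal D_{WN}$ and Ref. [12] | $4-4\alpha$ |
| $\mathcal B_1$ | $3-2\alpha$ |
| $-\log C$ | at most $1$ |

Each earlier bound falls short by an amount proportional to the number of qubits.

### Reduction to two families of distributions

Theorem 1 rests on a general statement about sums of functions of the outcome probabilities.

**Theorem 3.** *Let $p,q,c$ be as in Theorem 1, with $c<1$. Put $k=1/c$ and $\theta=\arccos\sqrt c$. For $\nu=1,2$, let $\phi_\nu\in C^3[0,\infty)$ satisfy $\phi_\nu(0)=0$, and suppose that $w_\nu(x)=\frac{d^2}{dx^2}\phi_\nu(x^2)$ is strictly increasing for $x\ge0$. Define*

$$g_\nu(t)=\frac{\phi_\nu(t)}t,\qquad \Phi_\nu(P)=\phi_\nu(P)+(k-1)\,\phi_\nu\Big(\frac{1-P}{k-1}\Big).$$

*Then $\sum_i\phi_1(p_i)+\sum_j\phi_2(q_j)$ is at most the larger of*

$$M_{\rm flat}=\max_{c\le t\le1}\big[g_1(t)+g_2(c/t)\big],\qquad M_{\rm peak}=\max_{0\le u\le\theta}\big[\Phi_1(\cos^2u)+\Phi_2(\cos^2(\theta-u))\big].$$

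The first family consists formally of two flat distributions whose support sizes multiply to $k$. In the second, each distribution has one peak above $k-1$ equal entries. For integer $k$, the second family is realized by superpositions of one vector from each of two unbiased bases of $\mathbb C^k$.

### Amplitude damping and Tsallis entropies

Equations (2)–(4) also cover nonuniform noise. Let $A'$ and $B'$ be noisy versions, as in (2), of projective measurements with overlap $c$. Let $\beta$ be the smaller of the two visibilities and $\delta$ the largest background $\delta_i$ in either measurement. Then

$$H_\rho(A')+H_\rho(B')\ge D_\rho(A')+D_\rho(B')+\frac{f(c;\beta,\delta)}c .$$

The amplitude damping example of Ref. [7] has $c=1/3$, $\beta=1-e$ and $\delta=e$, where $e$ is the transition probability. Its bound $(1-1/\sqrt3)H_{\rm bin}(e)$ is thus raised by $3\eta\big(\frac{1+2e}3\big)-2\eta(e)$, which is positive for all $e<1$.

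Next, consider the Tsallis entropy $T_\gamma(p)=(1-\sum_ip_i^\gamma)/(\gamma-1)$. For $1<\gamma<2$, the integral $\int_0^\infty\delta^{\gamma-2}(v+\delta)^{-1}d\delta$ is a positive multiple of $v^{\gamma-2}$. By (4), $\int_0^\infty f(t;1,\delta)\,\delta^{\gamma-2}d\delta$ is then a positive multiple of $t-t^\gamma$. Integrating (3) in this way, and using continuity at $\gamma=2$, gives

$$T_\gamma(p)+T_\gamma(q)\ \ge\ \frac{1-c^{\gamma-1}}{\gamma-1}\qquad(1<\gamma\le2). \tag{6}$$

Equality holds in the equality case of Theorem 2. Rastegin [16] obtained the same right-hand side with one order lowered to $\gamma/(2\gamma-1)$. That statement is weaker, because $T_\gamma$ decreases with $\gamma$. At $\gamma=2$, (6) reads $\sum_ip_i^2+\sum_jq_j^2\le1+c$, which for unbiased bases goes back to Larsen [17].

## Discussion

Under white noise, the two device uncertainties can both be kept while the Maassen–Uffink term $\eta(c)/c$ is replaced by $f(c)/c$. The resulting bound is attained at all integer values of $1/c$, in the dimensions given above. The relation (1) and the bound $\mathcal B_1$ are its noiseless and unbiased cases.

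The result has three limitations.

- $\mathcal B_3$ uses the bases only through $c$. Bounds that use more of the overlap matrix, such as $\mathcal B_2$, can be larger for particular pairs, and one should then take the maximum.
- For noninteger $1/c$ we prove optimality only up to $\beta\log(1+c)$. In the range $c>1/2$, the one-parameter minimization of Ref. [12] is at least as strong as our closed form.
- We do not claim that the amplitude damping bound is optimal.

It would be of interest to find the corresponding sharp relation in the presence of quantum memory.

## Methods

### Proof of Theorem 3

Put $s=\sqrt c$ and $(x)_+=\max(x,0)$. We begin with a constraint on the two distributions. It is a relative, with exact constants, of the Jodeit–Torchinsky inequality for operators of types $(1,\infty)$ and $(2,2)$ [18].

**Lemma 1.** *For all $x,y\ge0$,*

$$\sum_i\min(p_i,x^2)+\sum_j\min(q_j,y^2)+2s\sum_i(\sqrt{p_i}-x)_+\sum_j(\sqrt{q_j}-y)_+\ \ge\ 1. \tag{7}$$

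Proof. Let $t_i=(1-x/\sqrt{p_i})_+$ and $t_j'=(1-y/\sqrt{q_j})_+$, taken as zero when the probability vanishes. Put $X=\sum_it_iA_i$ and $Y=\sum_jt_j'B_j$, and write $\langle\cdot\rangle=\mathrm{Tr}[\rho\,\cdot\,]$.

Since $\sum_it_i^2A_i-X^2=\sum_i(t_i-X)A_i(t_i-X)\ge0$, we have

$$\langle(I-X)^2\rangle\le\sum_i(1-t_i)^2p_i=\sum_i\min(p_i,x^2),$$

and likewise for $Y$. The Cauchy–Schwarz inequality gives

$$|\langle A_iB_j\rangle|=\big|\mathrm{Tr}\big[(\sqrt\rho\sqrt{A_i})(\sqrt{A_i}\sqrt{B_j})(\sqrt{B_j}\sqrt\rho)\big]\big|\le s\sqrt{p_iq_j}.$$

So $\langle XY+YX\rangle$ is at most the third term of (7). It remains to take the expectation of

$$(I-X)^2+(I-Y)^2+XY+YX=I+(I-X-Y)^2\ge I .$$

QED

**Profiles.** A *profile* is a convex, piecewise linear function $h:[0,\infty)\to[0,\infty)$ with bounded support and area $\int h=s/2$. Its *edges* are the maximal linear pieces on its support. We call $h$ *admissible* if every edge has slope in $[-1/s,-s]$.

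The *transpose* $h^*$ is the inverse function of $h$ on $[0,h(0)]$, extended by zero. It is a profile with the reciprocal slopes, and $h^{**}=h$. In particular, transposition preserves admissibility.

Write $h\preceq\tilde h$ if $\int_x^\infty h\le\int_x^\infty\tilde h$ for all $x$. Since the areas agree, this is equivalent to $\int_0^xh\ge\int_0^x\tilde h$ for all $x$. We need two facts. First,

$$\int_y^\infty h^*=\int_0^\infty(h-y)_+=\max_{x\ge0}\Big[\int_0^xh-xy\Big], \tag{8}$$

and the maximum is attained where $h(x)=y$ if $y\le h(0)$. So $h\preceq\tilde h$ implies $\tilde h^*\preceq h^*$. Second, integration by parts shows that $h\preceq\tilde h$ implies $\int wh\le\int w\tilde h$ for every increasing $C^1$ function $w$.

The two distributions define the profiles

$$h_p(x)=s\sum_i(\sqrt{p_i}-x)_+,\qquad h_q(y)=s\sum_j(\sqrt{q_j}-y)_+ .$$

All their edges have slope at most $-s$.

**Lemma 2.** *There is an admissible profile $h$ with $h_p\preceq h$ and $h_q\preceq h^*$.*

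Proof. Termwise integration gives $s\sum_j\min(q_j,y^2)=2\int_0^yh_q-2yh_q(y)$, and similarly for $p$. Multiplying (7) by $s/2$ therefore gives

$$\int_0^xh_p-xh_p(x)+\int_0^yh_q-yh_q(y)+h_p(x)h_q(y)\ge\frac s2 .$$

Choose $x=h_q(y)$ and use (8). We obtain $\int_x^\infty h_q^*\ge\int_x^\infty h_p$ for $0\le x\le h_q(0)$. Both sides then vanish for $x\ge h_q(0)$. Thus $h_p\preceq h_q^*$.

The profile $h_p$ may be too steep near the origin, so we replace its initial part. For $z\ge0$, let $h_z$ equal $h_p$ on $[z,\infty)$ and equal $h_p(z)+(z-x)/s$ on $[0,z]$. Its area $a(z)$ satisfies

$$a(0)=\frac s2,\qquad a'(z)=z\Big[\frac1s+h_p'(z)\Big],\qquad a(z)\to\infty\ \text{ as }z\to\infty .$$

Let $z_*$ be the smallest point beyond which $h_p'\ge-1/s$. Then $a(z_*)\le s/2$, so $a(z)=s/2$ for some $z\ge z_*$. For this $z$, the function $h=h_z$ is an admissible profile.

On $[0,z]$, the difference $h_p-h$ is convex, vanishes at $z$ and has integral zero. It is therefore first nonnegative and then nonpositive, which gives $h_p\preceq h$.

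Now put $\Delta(x)=\int_x^\infty(h_q^*-h)$. We have $\Delta(0)=0$, and $\Delta\ge0$ on $[z,\infty)$ because $h_p\preceq h_q^*$. On $(0,z)$ we have $\Delta''=-1/s-(h_q^*)'\le0$, because all slopes of $h_q^*$ are at least $-1/s$. By concavity, $\Delta\ge0$ on $[0,z]$ as well. Hence $h\preceq h_q^*$, and so $h_q\preceq h^*$. QED

Put $\Xi_\nu(x)=\phi_\nu(x^2)$. Since $\Xi_\nu(0)=\Xi_\nu'(0)=0$, Taylor's formula gives

$$\Xi_\nu(z)=\int_0^\infty(z-x)_+\,w_\nu(x)\,dx. \tag{9}$$

Thus $\sum_i\phi_1(p_i)=s^{-1}\int w_1h_p$, and similarly for $q$. Lemma 2 now yields

$$\sum_i\phi_1(p_i)+\sum_j\phi_2(q_j)\le J[h]:=\frac1s\int w_1h+\frac1s\int w_2h^*=\frac1s\iint_{0<y<h(x)}\big[w_1(x)+w_2(y)\big]\,dx\,dy. \tag{10}$$

We maximize $J$ by moving vertices, in the spirit of the method of Rogers and Shephard [19].

**Lemma 3.** *Fix $N\ge1$. Among admissible profiles with at most $N$ edges, $J$ attains its maximum. Every maximizer has either one edge, or two edges with slopes $-1/s$ and $-s$.*

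Proof. These profiles are the functions $\sum_{l=1}^Nm_l(x_l-x)_+$ with

$$1\ge x_1\ge\dots\ge x_N\ge0,\quad m_1\ge s,\quad m_l\ge0,\quad \sum_lm_l\le\frac1s,\quad\sum_lm_lx_l^2=s .$$

The parameter set is compact and $J$ is continuous on it, so a maximizer $h$ exists. Suppose that it has $r\ge2$ edges, and write

$$h(x)=\sum_{l=1}^r(\sigma_l-\sigma_{l-1})(x_l-x)_+ ,$$

where $x_1>\dots>x_r>x_{r+1}=0$, $\sigma_0=0$ and $s\le\sigma_1<\dots<\sigma_r\le1/s$. Put $y_l=h(x_l)$.

We claim that $\sigma_2=1/s$. If not, then $x_1$, $x_2$ and $\sigma_2$ can be varied locally, subject only to the area constraint. The functional is $C^2$ in these variables, since

$$sJ=\sum_{l=1}^r(\sigma_l-\sigma_{l-1})\,\Xi_1(x_l)+\sum_{l=1}^r\frac{\Xi_2(y_{l+1})-\Xi_2(y_l)}{\sigma_l}.$$

The derivative of the area with respect to $x_1$ is $\sigma_1x_1>0$. Hence there is a multiplier $\lambda$ for which

$$L=\int_0^{x_1}dx\int_0^{h(x)}\big[w_1(x)+w_2(y)-\lambda\big]\,dy$$

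is stationary. Moreover, the second derivative of $L$ is nonpositive in every direction tangent to the constraint.

Put $V(x)=w_1(x)+w_2(h(x))-\lambda$. Stationarity in $x_1$ and in $x_2$ gives $\int_0^{x_1}V=0$ and $\int_0^{x_2}V=0$. So $V$ has a zero in $(x_2,x_1)$. Since $w_1$ and $w_2$ are strictly increasing, it follows that

$$\lambda<w_1(x_1)+w_2(y_2). \tag{11}$$

Now replace $(x_1,\sigma_2)$ by $(x_1+\tau,\sigma_2+\zeta\tau)$. On $[0,x_1+\tau]$ the profile becomes $h+\tau v$, where the edge ending at $x_1$ is continued linearly and

$$v(x)=\sigma_1+\zeta\big[(x_2-x)_+-(x_3-x)_+\big].$$

Choose $\zeta$ so that $\int_0^{x_1}v=0$. The direction is then tangent to the constraint. The profile vanishes at the moving endpoint, so

$$\frac{dL}{d\tau}=\int_0^{x_1+\tau}\big[w_1(x)+w_2(h+\tau v)-\lambda\big]\,v\,dx .$$

On $(x_2,x_1)$ we have $v=\sigma_1=-h'$. Differentiating once more gives

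$$\begin{aligned}\frac{d^2L}{d\tau^2}\Big|_{\tau=0}&=\int_0^{x_1}w_2'(h)\,v^2\,dx+\sigma_1\big[w_1(x_1)+w_2(0)-\lambda\big]\\&=\int_0^{x_2}w_2'(h)\,v^2\,dx+\sigma_1\big[w_1(x_1)+w_2(y_2)-\lambda\big].\end{aligned}$$

This is positive by (11), which is a contradiction. Hence $\sigma_2=1/s$, and therefore $r=2$.

The transpose $h^*$ maximizes the functional with $w_1$ and $w_2$ exchanged. The same argument applied to $h^*$ gives $1/\sigma_1=1/s$. QED

It remains to evaluate $J$ on the two kinds of maximizer, using (9).

*One edge.* Here $h=(s/t)(\sqrt t-x)_+$ with $c\le t\le1$, and $h^*=(t/s)(\sqrt{c/t}-y)_+$. Hence $J=g_1(t)+g_2(c/t)\le M_{\rm flat}$.

*Two edges.* Here

$$h=s(x_1-x)_++s(k-1)(x_2-x)_+,\qquad x_1^2+(k-1)x_2^2=1 .$$

Since $x_2<x_1$, we can write $x_1=\cos u$ with $0\le u\le\theta$. The transpose has the same form, with $x_1$ replaced by

$$h(0)=s\cos u+s\sqrt{k-1}\,\sin u=\cos(\theta-u).$$

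Hence $J=\Phi_1(\cos^2u)+\Phi_2(\cos^2(\theta-u))\le M_{\rm peak}$. Together with (10), this proves Theorem 3. QED

### Proof of Theorem 1

By continuity we may assume $\alpha,\delta>0$. Put $\epsilon=\delta/\alpha$ and

$$\phi(t)=(t+\epsilon)\log(t+\epsilon)-\epsilon\log\epsilon,\qquad g(t)=\frac{\phi(t)}t=1+\int_0^1\log(vt+\epsilon)\,dv .$$

Then $f(t;\alpha,\delta)=\alpha[t\phi(1)-\phi(t)]$, so (3) is equivalent to

$$\sum_i\phi(p_i)+\sum_j\phi(q_j)\le g(1)+g(c). \tag{12}$$

The function $g$ is concave in $t$. It is also convex in $\log t$, because $tg'(t)=\int_0^1\frac{vt}{vt+\epsilon}\,dv$ is increasing. This last quantity lies in $(0,1)$.

**The case $c\le1/2$.** The function

$$w(x)=2+2\log(x^2+\epsilon)+\frac{4x^2}{x^2+\epsilon}$$

is strictly increasing, so Theorem 3 applies with $\phi_1=\phi_2=\phi$. Convexity in $\log t$ gives $M_{\rm flat}=g(1)+g(c)$.

For $M_{\rm peak}$ we adapt the Golden–Thompson argument of Frank and Lieb [20] to a noninteger dimension $k\ge2$. Let $S,X_1,X_2$ be positive definite matrices and let $m>0$. Klein's inequality $\mathrm{Tr}\,S(\log T-\log S)\le\mathrm{Tr}\,T-\mathrm{Tr}\,S$, with $T=e^{\log X_1+\log X_2}/m$, and the Golden–Thompson inequality give

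$$\mathrm{Tr}\,S\big(\log X_1+\log X_2-\log S-\log m\big)\le\frac{\mathrm{Tr}\,X_1X_2}m-\mathrm{Tr}\,S. \tag{13}$$

Fix $u\in[0,\theta]$, and put $P_1=\cos^2u$, $P_2=\cos^2(\theta-u)$ and

$$a_\nu=\epsilon+P_\nu,\qquad b_\nu=\epsilon+\frac{1-P_\nu}{k-1},\qquad m=\epsilon+c .$$

Note that $a_\nu+(k-1)b_\nu=km$. In $\mathbb R^2$, take unit vectors $e_1,\psi,e_2$ at polar angles $0,u,\theta$. Let $X_\nu$ have eigenvalue $a_\nu$ on $e_\nu$ and $b_\nu$ on its orthogonal complement, and let $S=|\psi\rangle\langle\psi|+\epsilon I$.

To (13) for these matrices, add $k-2\ge0$ times its scalar case with $S=\epsilon$ and $X_\nu=b_\nu$. The right-hand side of the sum vanishes. Indeed, $\mathrm{Tr}\,S+(k-2)\epsilon=km$, and

$$\begin{aligned}\mathrm{Tr}\,X_1X_2+(k-2)b_1b_2&=c(a_1a_2+b_1b_2)+(1-c)(a_1b_2+b_1a_2)+(k-2)b_1b_2\\&=c\,[a_1+(k-1)b_1]\,[a_2+(k-1)b_2]=km^2 .\end{aligned}$$

On the left-hand side, with $K=k\epsilon\log\epsilon$,

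$$\begin{aligned}\mathrm{Tr}\,S\log X_\nu+(k-2)\epsilon\log b_\nu&=a_\nu\log a_\nu+(k-1)b_\nu\log b_\nu=\Phi(P_\nu)+K,\\ \mathrm{Tr}\,S\log S+(k-2)\epsilon\log\epsilon&=g(1)+K,\\ km\log m&=g(c)+K .\end{aligned}$$

Therefore $\Phi(P_1)+\Phi(P_2)\le g(1)+g(c)$. So $M_{\rm peak}\le g(1)+g(c)$, and (12) follows.

**The case $c>1/2$.** Here we follow Refs. [12, 13]. The Landau–Pollak inequality for POVMs [21] states that

$$\arccos\sqrt{\max_ip_i}+\arccos\sqrt{\max_jq_j}\ge\theta .$$

Hence there is $u\in[0,\theta]$ with $\max_ip_i\le\cos^2u$ and $\max_jq_j\le\cos^2(\theta-u)$. Since $\theta<\pi/4$, the vector $p$ is majorized by $(\cos^2u,\sin^2u)$, and similarly for $q$. Define

$$E(z)=\phi\Big(\frac{1+\sqrt z}2\Big)+\phi\Big(\frac{1-\sqrt z}2\Big),\qquad z_1=\cos^22u,\qquad z_2=\cos^22(\theta-u).$$

By convexity of $\phi$, the left-hand side of (12) is at most $E(z_1)+E(z_2)$.

The Taylor series of $\phi$ at $1/2$ converges on $[0,1]$, and all even derivatives of order at least two are positive. So $E$ is increasing and convex on $[0,1]$. Moreover,

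$$z_1+z_2=1+\cos2\theta\,\cos(2\theta-4u)\le2c .$$

It follows that $E(z_1)+E(z_2)\le E(1)+E(2c-1)$, where $E(1)=g(1)$.

Finally, the probabilities $\pi_\pm=(1\pm\sqrt{2c-1})/2$ satisfy $\pi_+^2+\pi_-^2=c$. Concavity of $g$ gives

$$E(2c-1)=\pi_+g(\pi_+)+\pi_-g(\pi_-)\le g(c).$$

This proves (12). QED

### Proofs of the comparisons

**Properties of $F_\beta$.** For $0<\beta<1$ and $\epsilon=\beta_d/\beta$, we have $F_\beta(k)=D_\beta+\beta[g(1)-g(1/k)]$. The properties of $g$ above show that $F_\beta$ is concave in $\log k$, with slope in $[0,\beta]$. The cases $\beta=0$ and $\beta=1$ follow by continuity.

**The bound $-\log C$.** Let $\alpha=\beta$, and choose $i,j$ with $|\langle a_i|b_j\rangle|^2=c$. Take the expectation of $\sum_l(B_\alpha)_l(A_\alpha)_i(B_\alpha)_l$ in $|b_j\rangle$, and do the same with the roles of the two bases exchanged. This gives

$$C\ge\big[(\alpha+\alpha_d)^2+(d-1)\alpha_d^2\big]\,(\alpha c+\alpha_d)\ge\alpha^3c. \tag{14}$$

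Minus the logarithm of the first factor is a collision entropy, so it is at most $D_\alpha$. The number $F_\alpha(k)$ is a weighted mean of $-\log(\alpha c+\alpha_d)$ and $-\log\alpha_d$, so it is at least the former. Hence $-\log C\le\mathcal B_3$.

**The table.** The entropy of a mixture of two distributions exceeds the mean of their entropies by an amount in $[0,\log2]$. Therefore

$$F_\alpha(n)=\alpha\log n+(1-\alpha)\log d+O(1)$$

for integers $1\le n\le d$. With $D_\alpha=F_\alpha(1)$, this gives the entries for $\mathcal B_3$, $\mathcal D_{WN}$ and $\mathcal B_1$. The entry for $-\log C$ follows from (14).

For $\mathcal B_2$, consider the state $|+\rangle^{\otimes r/2}|0\rangle^{\otimes3r/2}$. It is supported on $\sqrt k$ outcomes in each basis, so $W$ has at most $2\sqrt k-1$ nonzero entries. Concavity of $f$ then gives $\mathcal B_2\le D_\alpha+F_\alpha(2\sqrt k-1)$, which is the stated entry.

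For Ref. [12], the minimization over the angle includes the midpoint $\theta/2$. There each distribution has two outcomes, and $f\le\eta$ by (4), so each contributes at most $\log2$ beyond its device uncertainty. QED
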